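\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ad}{\mathcal{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Large deviations through blow-ups]{Large Deviations through Blow-ups for Communities with Contagious Defaults}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
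We study rare events in a community of $N$ diffusing individuals in which each default, meaning a first visit to zero, moves everybody a distance $\alpha/N$ towards zero. This particle system underlies the supercooled Stefan problem and structural models of systemic risk. Its mean-field limit can jump.

We prove a full large deviation principle for the empirical measure of the trajectories together with the loss process. It holds for every feedback strength, initial law and time horizon. It allows a Lipschitz drift, and a noise which need be neither Markov nor a semimartingale.

The rate function of the loss is explicit. It is the relative entropy of a first passage time, plus one term for each jump, computed from a convex minorant. The jump terms give the exact exponential cost of the unphysical solutions of the limit equation. We also find the exponential asymptotics of the probability of a single macroscopic cascade.

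Following Cass and Lyons, we treat the particle system as a deterministic equation driven by a measure on individual paths. Here the solution is not continuous in that measure, even at measures of finite entropy. A maximum principle provides a one-sided continuity which takes its place.
\end{abstract}

\maketitle

\section{Introduction}

Picture a community of $N$ individuals, each holding a reserve $X^i$ which fluctuates according to a preference $W^i$ of their own. An individual whose reserve reaches zero defaults, and each default costs every member of the community the amount $\alpha/N$. If the \emph{loss} $L^N_t$ is the proportion that has defaulted by time $t$, then
\begin{equation}\label{system}
X^i_t=W^i_t+\int_0^t b(u,X^i_u,L^N_u)\,du-\alpha L^N_t,\qquad
L^N_t=\frac1N\#\Big\{i:\inf_{u\le t}X^i_u\le0\Big\}.
\end{equation}
The preferences are independent and identically distributed. In the basic case they are Brownian motions with random starting points. One default may provoke another at the same instant, and such cascades are resolved one default at a time.

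The individuals might be banks, with $X^i$ a distance to insolvency \cite{HLS,NS}. They might also be particles in a supercooled liquid, with $\alpha L^N$ the position of the freezing front \cite{DNS}. In either case one expects a large community to be described by
\begin{equation}\label{mv}
X_t=W_t+\int_0^t b(u,X_u,L_u)\,du-\alpha L_t,\qquad L_t=\PP\Big(\inf_{u\le t}X_u\le0\Big).
\end{equation}
For strong feedback the solutions must jump, and \eqref{mv} does not determine the size of the jumps. Delarue, Inglis, Rubenthaler and Tanr\'e \cite{DIRT}, working with a related network of neurons, identified the \emph{physical} solutions, which are those selected by the particle system. Ledger and S{\o}jmark \cite{LS} added a common noise, and Cuchiero, Rigger and Svaluto-Ferro \cite{CRS} developed the theory of minimal solutions. Regularity, and uniqueness under conditions on the initial law, were obtained by Delarue, Nadtochiy and Shkolnikov \cite{DNS}, Mu\~noz \cite{Mu} and Blore and Hambly \cite{BH}. Long time behaviour and fluctuations of related particle systems are studied in \cite{BFH}.

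These works describe typical behaviour. A model of systemic risk, however, is mostly used to ask about atypical behaviour. How likely is a large cascade when \eqref{mv} predicts none, and how would it come about? For regular interactions such questions are answered by the theory of Dawson and G\"artner \cite{DG}; see also \cite{BDF}. The rate function is then a relative entropy with respect to the law of one individual in a frozen environment \cite{Fi}. Spiliopoulos and Sowers \cite{SS} treated contagion which acts through default intensities. To our knowledge no large deviation principle has been available for \eqref{system}, even with Brownian preferences. The usual formula cannot be the answer, because it vanishes on every solution of \eqref{mv}, physical or not.

Our starting point is the idea of Cass and Lyons \cite{CL}. They regard a community as a measure $\nu$ on individual paths and solve for its evolution path by path. The finite system is then the mean-field equation itself, with $\nu$ an empirical measure, and limit theorems pass through the continuity of the solution in $\nu$. For additive noise the idea goes back to Tanaka \cite{Ta}, and it yields large deviations by the contraction principle \cite{Ta,CDFM}. For \eqref{system} the continuity is false. A single measure of finite entropy can be compatible both with no defaults and with total collapse (Remark \ref{two}).

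We show that the pathwise method nevertheless gives a complete answer. Theorem \ref{ldp} is a large deviation principle for the empirical measure and the loss jointly. For the loss alone it says that $\PP(L^N\approx L)\approx e^{-NI(L)}$, where (Theorem \ref{explicit})
\[
I(L)=H(\lambda_L\mid p_L)+\sum_{t}\Delta L_t\,\Gamma(P_{L,t}).
\]
Here $\lambda_L$ is the law with distribution function $L$, and $p_L$ is the law of the default time of one individual exposed to the loss $L$. The measure $P_{L,t}$ is the rescaled profile of those caught by the jump at time $t$. The number $\Gamma(P_{L,t})$ is the entropy needed to turn that profile into one which sustains a cascade.

The difficulty is the lower bound. After the usual change of measure $L$ solves the tilted equation, but it may be unstable, and the particles need not follow it. We use the fact that what an individual does just after defaulting can be changed at almost no cost. If the individuals diffuse freely at that stage, a maximum principle shows that the actual loss cannot lag behind $L$. A ballot estimate shows that it is cheap to stop it from running ahead. No uniqueness or regularity theory for \eqref{mv} is used.

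Two restrictions on the model remain in force throughout:
\begin{enumerate}
\item Each preference has an independent Brownian component of the same volatility, and the rest of it is smoother than Brownian motion.
\item An individual defaults at most once.
\end{enumerate}

Section \ref{prelim} fixes notation and collects two facts about hitting times. Section \ref{finite} treats finitely supported measures and extracts from them the notion of an admissible pair. Section \ref{main} proves the one-sided continuity in $\nu$ and then the large deviation principle. In Section \ref{apps} we compute the rate function of the loss and the cost of a macroscopic cascade.

\section{Preliminaries on barriers and entropy}\label{prelim}

Replacing $X_t$ by $X_{\alpha^2t}/\alpha$, we may and do take $\alpha=1$. Fix $T\in(0,\infty)$. Let $\C$ be the space of continuous $z:[0,T]\to\mathbb R$ with $z_0\ge0$, with the uniform norm and coordinate process $Z$. We write $\M(S)$ for the probability measures on a Polish space $S$, with the weak topology.

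Let $\Lo$ be the set of non-decreasing right-continuous functions $L:[0,T)\to[0,1]$, with the conventions $L_{0-}=0$ and $\Delta L_t=L_t-L_{t-}$. We give it the metric $\|L-L'\|=\int_0^T|L_t-L'_t|\,dt$. Convergence in $\Lo$ is equivalent to convergence at the continuity points of the limit in $(0,T)$, and $\Lo$ is compact by Helly's theorem.

It is convenient to work with the continuous path $Z=X+L$ and to view $L$ as a barrier. Put
\[
\tau_L(z)=\inf\{t\in[0,T):z_t\le L_t\},\qquad\inf\emptyset=T.
\]
We write $\tau$ for $\tau_L$ when the barrier is clear. Note that
\begin{equation}\label{pos}
z_\tau\ge L_{\tau-}\ \text{ always},\qquad z_\tau\le L_\tau\ \text{ if }\tau<T.
\end{equation}
The following is assumed in the rest of the paper.

\begin{condition}\label{cond}
The drift $b:[0,T]\times\mathbb R\times[0,1]\to\mathbb R$ is measurable and, for some $K>0$,
\[
|b(t,0,0)|\le K,\qquad |b(t,x,\ell)-b(t,x',\ell')|\le K(|x-x'|+|\ell-\ell'|).
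\]
The preference is $W=A+B$, where $B$ is a standard Brownian motion and $A$ is an independent random element of $\C$. For some $\gamma\in(1/2,1]$ and $\kappa>0$,
\[
\EE\exp(\kappa[A]^2)<\infty,\qquad\text{where }[A]=\sup_{s<t}\frac{|A_t-A_s|}{(t-s)^\gamma}.
\]
\end{condition}

The basic case is $A\equiv X_0$, with an arbitrary law on $[0,\infty)$. By Fernique's theorem we may also add to $A$ a fractional Brownian motion of Hurst index above $1/2$. If the index is at most $3/4$, then $W$ is not a semimartingale \cite{Ch}.

For $L\in\Lo$ and $w\in\C$ let $\Psi_L(w)$ be the solution of
\[
z_t=w_t+\int_0^tb(u,z_u-L_u,L_u)\,du .
\]
By Gronwall's lemma $\Psi_L(w)$ is jointly Lipschitz in $(L,w)$. It is a bijection of $\C$ in $w$, and $\Psi_L^{-1}(z)$ is jointly Lipschitz too. Let $\mu_0$ be the law of $W$ and let
\[
\pi_L=(\Psi_L)_*\mu_0
\]
be the law of one individual in the frozen environment $L$.

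Relative entropy is denoted by $H(\nu\mid\pi)$. We use its convexity, its monotonicity under measurable maps, the chain rule, and the inequality $\int\varphi\,d\nu\le H(\nu\mid\pi)+\log\int e^\varphi d\pi$. Random variables $\zeta_N$ satisfy the \emph{large deviation principle} with good rate function $J$ if $J$ has compact sublevel sets and, for open $O$ and closed $F$,
\[
\liminf_N\frac1N\log\PP(\zeta_N\in O)\ge-\inf_OJ,\qquad
\limsup_N\frac1N\log\PP(\zeta_N\in F)\le-\inf_FJ.
\]
Sanov's theorem \cite[Section 6.2]{DZ} states that the empirical measures of an i.i.d.\ sample from $\mu_0$ satisfy this in $\M(\C)$ with $J=H(\cdot\mid\mu_0)$.

The first part of the next lemma is the crossing argument of \cite{DIRT,CRS}.

\begin{lemma}\label{cross}
Fix $L\in\Lo$.
\begin{enumerate}
\item For $\pi_L$-almost every $z$, if $z^n\to z$ in $\C$ and $L^n\to L$ in $\Lo$, then $\tau_{L^n}(z^n)\to\tau_L(z)$.
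\item If $\PP(A_0>L_0)>0$, then $\pi_L(\tau_L=T)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\tau_n=\tau_{L^n}(z^n)$. Suppose that $\tau_n\to r<\tau_L(z)$ along a subsequence. By \eqref{pos}, $z_r\le L_{r'}$ for every continuity point $r'>r$. Hence $z_r\le L_r$, which is impossible. Thus $\liminf\tau_n\ge\tau_L(z)$ for every $z$.

Now let $z=\Psi_L(A+B)$. The time $\tau=\tau_L(z)$ is a stopping time for the filtration of $B$ enlarged by $A$. On $\{\tau<T\}$ we have $z_{\tau+u}-z_\tau=B_{\tau+u}-B_\tau+O(u^\gamma)$. By the law of the iterated logarithm there are, almost surely, arbitrarily small $u>0$ with $z_{\tau+u}<z_\tau\le L_{\tau+u}$. We may take $\tau+u$ to be a continuity point of $L$, and then $\tau_n\le\tau+u$ for large $n$. This proves (1).

For (2), fix a path of $A$ with $A_0>L_0$. Since $L$ is right-continuous, there is $z\in\C$ with $z_0=A_0$ and $\inf_{t<T}(z_t-L_t)>0$. Then $\tau_L=T$ on a neighbourhood of $z$, and Wiener measure charges every neighbourhood of $\Psi_L^{-1}(z)-A$.
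\end{proof}

\section{Contagious communities}\label{finite}

We describe a community by a measure $\nu\in\M(\C)$ and its loss by some $L\in\Lo$. In this section nothing is random until the paths are sampled at the end.

\begin{definition}
The pair $(\nu,L)$ is \emph{admissible} if
\begin{align}
\nu(\tau_L\le t)&=L_t&&\text{for }0\le t<T,\label{a}\\
\nu(Z_{\tau_L}\le x)&\ge x&&\text{for }0\le x<L_{T-}.\label{b}
\end{align}
The set of admissible pairs is denoted by $\Ad$.
\end{definition}

For $\nu=\pi_L$, condition \eqref{a} is the equation \eqref{mv}. Condition \eqref{b} only concerns the jumps.

\begin{lemma}\label{jumps}
Assume \eqref{a}. Then \eqref{b} holds if and only if, at every jump time $t$ of $L$,
\begin{equation}\label{c}
\nu(\tau_L=t,\ Z_t\le x)\ge x-L_{t-}\qquad\text{for }L_{t-}\le x\le L_t.
\end{equation}
\end{lemma}

\begin{proof}
If $L_{t-}\le x<L_t$, then by \eqref{pos} the event $\{Z_\tau\le x\}$ is the disjoint union of $\{\tau<t\}$ and $\{\tau=t,Z_t\le x\}$. The first of these has mass $L_{t-}$. Any $x\in[0,L_{T-})$ which lies in no such interval equals $L_t$ for some $t$, and then $\nu(Z_\tau\le x)\ge\nu(\tau\le t)=x$.
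\end{proof}

In words, at each stage of a jump the individuals already overtaken must be numerous enough to have pushed the barrier that far. The physical solutions of \cite{DIRT,HLS,DNS} have this property.

\subsection{A two-particle system}

Let $\nu=\frac12(\delta_{z^1}+\delta_{z^2})$ and $r\in(0,T)$. Suppose first that both paths stay positive and lie below $1$ at time $r$. Then $L=0$ and $L=\one_{[r,T)}$ both satisfy \eqref{a}. The second is a self-fulfilling collapse which nobody has triggered, and \eqref{b} excludes it.

Suppose next that $z^1$ touches zero at time $r$ and is otherwise positive, while $z^2$ stays positive and $z^2_r\le\frac12$. The first default now causes the second, and $L=\one_{[r,T)}$ is admissible. If $z^1$ is raised by any positive amount, nobody defaults. So the loss is a discontinuous function of $\nu$.

\subsection{$N$-particle systems}

Given $z^1,\dots,z^N\in\C$, put $t_0=0$ and
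\[
t_{k+1}=\inf\big\{t\in[t_k,T):z^i_t\le k/N\text{ for some }i\notin\{i_1,\dots,i_k\}\big\},\qquad\inf\emptyset=T.
\]
If $t_{k+1}=T$ we stop. Otherwise $i_{k+1}$ is the least index which achieves the infimum. The \emph{cascade loss} of the paths is $L^N_t=N^{-1}\#\{k\ge1:t_k\le t\}$, for $t<T$. Its minimality was observed in \cite{CRS}.

\begin{proposition}\label{cascade}
Let $\nu_N=N^{-1}\sum_i\delta_{z^i}$. Then $(\nu_N,L^N)\in\Ad$. If $g\in\Lo$ satisfies $\nu_N(\tau_g\le t)\le g_t$ for all $t<T$, then $L^N\le g$.
\end{proposition}

\begin{proof}
On $[t_k,t_{k+1})$ we have $L^N=k/N$, and every path not yet selected lies above $k/N$. Hence $\tau_{L^N}(z^{i_k})=t_k$, and $\tau_{L^N}=T$ for the paths never selected. This is \eqref{a}. The first $k$ paths selected are stopped at positions at most $(k-1)/N$, which gives \eqref{b}.

For the last claim we show by induction that $g_{t_k}\ge k/N$ whenever $t_k<T$. Suppose that this holds for all $j\le k$ and that $t_{k+1}<T$. For $j\le k$ we have $z^{i_{j+1}}_{t_{j+1}}\le j/N\le g_{t_{j+1}}$. Thus $k+1$ of the paths have met $g$ by time $t_{k+1}$, and $g_{t_{k+1}}\ge(k+1)/N$.
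\end{proof}

Now let $W^i=A^i+B^i$ be independent copies of $W$. The rule above only looks at the past, so it can be run together with the dynamics, using the level $k/N$ in the drift on $[t_k,t_{k+1}]$. This produces unique paths $Z^1,\dots,Z^N$ with
\begin{equation}\label{ZN}
Z^i=\Psi_{L^N}(W^i),\qquad L^N\text{ the cascade loss of }Z^1,\dots,Z^N.
\end{equation}
The processes $X^i=Z^i-L^N$ are the usual physical solution of \eqref{system}. From here on $\nu_N=N^{-1}\sum_i\delta_{Z^i}$.

\begin{remark}\label{two}
The discontinuity seen with two particles persists at finite entropy. Take $b=0$, $A\equiv x_0>0$ and $r\in(0,T)$. Let
\begin{equation}\label{killed}
k_r(x)=(2\pi r)^{-1/2}\big(e^{-(x-x_0)^2/2r}-e^{-(x+x_0)^2/2r}\big),\qquad v(x)=\PP\Big(x+\min_{[0,T-r]}B>0\Big),
\end{equation}
and define $\nu$ by
\[
\frac{d\nu}{d\mu_0}=\frac{\one\{\min Z>0,\ Z_r<1\}}{k_r(Z_r)v(Z_r)}.
\]
Under $\nu$ the paths stay positive and $Z_r$ is uniform on $(0,1)$. The entropy $-\int_0^1\log(k_rv)\,dx$ is finite, since $k_r$ and $v$ vanish linearly at zero. Both $(\nu,0)$ and $(\nu,\one_{[r,T)})$ are admissible. The rate function found below is finite at both pairs, so it is not carried by the graph of any map $\nu\mapsto L$.
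\end{remark}

\section{A continuity and large deviation theorem}\label{main}

Two properties will replace continuity in $\nu$. The set $\Ad$ is closed at the pairs which matter, and this gives the upper bound. At a dense set of these pairs the loss is continuous from one side, and this gives the lower bound.

\subsection{Limits of admissible pairs}

\begin{lemma}\label{closed}
Let $(\nu_n,L^n)\in\Ad$ converge to $(\nu,L)$, and suppose that $\nu\ll\pi_L$. Then the law of $(\tau_{L^n},Z_{\tau_{L^n}})$ under $\nu_n$ converges to the law of $(\tau_L,Z_{\tau_L})$ under $\nu$, and $(\nu,L)\in\Ad$.
\end{lemma}

\begin{proof}
The convergence follows from Lemma \ref{cross}(1) and Skorokhod's representation. It gives \eqref{a} for all but countably many $t$, and so for all $t$ by right-continuity. If $x<L_{T-}$, then $x<L^n_{T-}$ for large $n$. Since $(-\infty,x]$ is closed, \eqref{b} passes to the limit.
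\end{proof}

\subsection{A maximum principle}

Imagine a uniform layer of particles which are released in turn, from left to right, and are then absorbed by a barrier $g$. The next lemma says that if $g$ advances at least as fast as it absorbs mass, then it cannot fall behind the point of release. The final step of the proof is in the spirit of Loynes' uniqueness theorem for Root's barrier \cite{Lo}. The link between Skorokhod embeddings and the Stefan problem is developed in \cite{KK}.

Fix $\beta,m,S>0$. Let $s:[0,m)\to[0,S]$ be non-decreasing, and let $g:[0,S]\to[0,\infty)$ be non-decreasing and right-continuous. Write $\Lambda_t$ for the Lebesgue measure of $\{x:s(x)\le t\}$. Let $\mm$ be the product of Lebesgue measure on $[0,m)$ and Wiener measure, with coordinates $(x,B')$. Set $Y_t=x$ for $t\le s(x)$, and
\begin{equation}\label{Y}
Y_t=x+\beta\int_{s(x)}^t(1+Y_u)\,du+B'_{t-s(x)}
\end{equation}
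from time $s(x)$ until
\[
\sigma=\inf\{t\in[s(x),S]:Y_t\le g_t\},\qquad\inf\emptyset=\infty.
\]
After time $\sigma$ we keep $Y$ constant. Thus $Y$ is continuous and non-negative.

\begin{lemma}\label{maxp}
If $\mm(\sigma\le t)\le g_t$ for all $t\in[0,S]$, then $g_t\ge\Lambda_t$ for all $t\in[0,S)$.
\end{lemma}

\begin{proof}
Let $G(t,y)=\mm(Y_t\le y)$. We first show that
\begin{equation}\label{G}
G(t,y)\le y\qquad\text{on }[0,S]\times[0,m].
\end{equation}
Since $Y$ is continuous, $G$ is upper semicontinuous, and it is continuous at $(t,y)$ if $\mm(Y_t=y)=0$. The unstopped solution of \eqref{Y} has a Gaussian law for $t>s(x)$, and $Y_t=x$ otherwise. Therefore
\begin{equation}\label{noatom}
\mm(Y_t=y,\ \sigma\ge t)=0\qquad\text{for all }t,y.
\end{equation}
If \eqref{G} fails, then for some $\varepsilon>0$ the function $\varphi(t,y)=G(t,y)-y-\varepsilon t$ attains a positive maximum, at $(t_0,y_0)$ say. Put $\Lambda_-=\Lambda_{t_0-}$ and $g_-=g_{t_0-}$, both taken to be zero if $t_0=0$. There are four cases.

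\emph{Case 1: $y_0\ge\Lambda_-$.} A particle with $x>y_0$ has $s(x)\ge t_0$, so $Y_{t_0}=x>y_0$. Hence $G(t_0,y_0)\le y_0$, a contradiction. In the remaining cases $y_0<\Lambda_-$, and in particular $t_0>0$.

\emph{Case 2: $y_0<g_-$.} Choose $t_1<t_0$ with $g_{t_1}>y_0$ and $\Lambda_{t_1}>y_0$. A particle with $\sigma>t_1$ stays above $y_0$ from time $t_1$ on. Indeed, if it has been released by time $t_1$ it stays at or above $g_{t_1}$. If not, then $x\ge\Lambda_{t_1}$ and it stays at or above $x\wedge g_{t_1}$. The other particles do not move after $t_1$. Thus $G(t_0,y_0)=G(t_1,y_0)$ and $\varphi(t_1,y_0)>\varphi(t_0,y_0)$, a contradiction.

\emph{Case 3: $y_0=g_-$.} A particle with $s(x)\ge t_0$ is at $x\ge\Lambda_->y_0$ at time $t_0$. One with $s(x)<t_0\le\sigma$ has $Y_{t_0}\ge g_-$, and equality is negligible by \eqref{noatom}. Hence $G(t_0,y_0)\le\mm(\sigma<t_0)\le g_-=y_0$, a contradiction.

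\emph{Case 4: $g_-<y_0<\Lambda_-$.} Choose $\delta\in(0,t_0)$ with $g_-<y_0-\delta$ and $y_0+\delta<\Lambda_{t_0-\delta}$, and let $D=[t_0-\delta,t_0]\times[y_0-\delta,y_0+\delta]$. A particle with $\sigma<t_0$ is stopped at or below $g_-$. So $G$ is continuous on $D$ by \eqref{noatom}. Moreover, $s(x)\le t<\sigma$ whenever $(t,Y_t)$ is in the interior of $D$. Take a smooth $\psi$ with compact support in that interior and apply It\^o's formula to $\int_{Y_t}^\infty\psi(t,y)\,dy$. This shows that
\[
\mathcal PG=0,\qquad\mathcal P=\partial_t-\tfrac12\partial_y^2+\beta(1+y)\partial_y,
\]
in the interior of $D$, in the sense of distributions and hence classically. Therefore $\mathcal P\varphi\le-\varepsilon$. For small $\eta>0$ the function $\tilde\varphi=\varphi-\eta(t_0-t)-\eta(y-y_0)^2$ still satisfies $\mathcal P\tilde\varphi<0$. Its only maximum in $D$ is at $(t_0,y_0)$, which is not on the parabolic boundary. This contradicts the weak maximum principle, and \eqref{G} is proved.

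By \eqref{G}, $Y_S$ stochastically dominates $Y_0$ under the probability measure $\mm/m$. The function $h(y)=\int_0^ye^{-2\beta u-\beta u^2}du$ is bounded and strictly increasing on $[0,\infty)$, and $h(Y)$ is a martingale. So $h(Y_S)$ dominates $h(Y_0)$ and has the same mean. The two must then have the same law, and in particular the same second moment. It follows that the quadratic variation $\int_{s(x)}^{\sigma\wedge S}h'(Y_u)^2du$ vanishes almost everywhere. That is, $\sigma\wedge S=s(x)$. For $t<S$ we conclude that $g_t\ge\mm(\sigma\le t)=\Lambda_t$.
\end{proof}

\subsection{One-sided continuity in $\nu$}

To use Lemma \ref{maxp} we need to know how individuals move just after they meet the barrier.

\begin{definition}
An admissible pair $(\nu,L)$ is \emph{free} if the following holds for some $\theta>0$. On some probability space there are a process $Z$ with law $\nu$ and a Brownian motion $B'$, independent of $(\tau,Z_\tau)$ where $\tau=\tau_L(Z)$, such that
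\begin{equation}\label{free}
Z_{\tau+u}\le Z_\tau+\int_\tau^{\tau+u}b(t,Z_t-L_t,L_t)\,dt+B'_u\qquad\text{for }0\le u\le\theta\wedge(T-\tau).
\end{equation}
\end{definition}

Nothing is assumed here about the motion before time $\tau$ or after time $\tau+\theta$.

\begin{proposition}\label{rigid}
Let $(\nu,L)$ be free. If $g\in\Lo$ satisfies $\nu(\tau_g\le t)\le g_t$ for all $t<T$, then $g\ge L$.
\end{proposition}

\begin{proof}
We first raise the stopping positions so that they become uniform. Put $L_T=1$ and $s(x)=\inf\{t:L_t>x\}$ for $x\in[0,1)$. Let $U'$ be uniform on $[0,1]$ and independent of $(Z,B')$. For a jump time $t<T$ of $L$, let $F_t$ be the conditional distribution function of $Z_\tau$ given $\tau=t$, and on $\{\tau=t\}$ set
\[
U=F_t(Z_\tau-)+U'\,\Delta F_t(Z_\tau).
\]
Elsewhere set $U=U'$. Then $U$ is uniform and independent of $\tau$. By \eqref{a}, the variable $\xi=L_{\tau-}+U\Delta L_\tau$ is uniform on $[0,1]$ and $\tau=s(\xi)$ almost surely. Also $\xi$ is independent of $B'$. On $\{\tau<T\}$ we have $Z_\tau\le\xi$. At continuity times of $L$ this follows from \eqref{pos}. At a jump time $t$ it follows from \eqref{c}, which gives $\Delta L_t\,F_t(x-)\ge x-L_{t-}$ for $x\in[L_{t-},L_t]$.

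Suppose that $g\ge L$ fails, and let $r=\inf\{t:g_t<L_t\}$ and $a=L_{r-}$. Then $g\ge a$ on $[r,T)$. Choose $0<S<\theta\wedge(T-r)$ and let $m=L_{r+S}-a$. We shall show that $g\ge L$ on $[r,r+S)$, which contradicts the definition of $r$. This is clear if $m=0$, so let $m>0$.

Up to null sets, $\{r\le\tau\le r+S\}=\{a\le\xi<a+m\}$. On this event let $Y$ solve
\[
Y_t=\xi-a+\beta\int_\tau^t(1+Y_u)\,du+B'_{t-\tau},\qquad\tau\le t\le r+S,\qquad\beta=4K,
\]
and let $\sigma$ be the first time in $[\tau,r+S]$ at which $Y\le g-a$, with $\sigma=\infty$ if there is none. We claim that $\tau_g(Z)\le\sigma$. If not, then $Z_t>g_t\ge a$ on $[\tau,\sigma]$, and on that interval
\[
b(t,Z_t-L_t,L_t)\le K(3+Z_t)\le\beta(1+Z_t-a).
\]
By \eqref{free} and Gronwall's lemma, $Z-a\le Y$ on $[\tau,\sigma]$. Thus $Z_\sigma\le g_\sigma$, and the claim follows.

Since $g\ge L$ on $[0,r)$, we also have $\tau_g\le\tau$ on the event $\{\tau<r\}$, which has probability $a$. Therefore, for $t\in[r,r+S]$,
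\[
a+\PP(r\le\tau\le r+S,\ \sigma\le t)\le\nu(\tau_g\le t)\le g_t.
\]
This is the hypothesis of Lemma \ref{maxp} for the release times $x\mapsto s(a+x)-r$ and the barrier $t\mapsto g_{r+t}-a$. For these release times $\Lambda_t=L_{r+t}-a$. The lemma gives $g\ge L$ on $[r,r+S)$.
\end{proof}

\begin{corollary}\label{onesided}
Let $(\nu,L)$ be free, with $\nu\ll\pi_L$, and let $\mathcal U$ be a neighbourhood of $(\nu,L)$. There is an open neighbourhood $\mathcal V$ of $\nu$ such that every $(\nu',L')\in\Ad$ with $\nu'\in\mathcal V$ and $L'\le L$ belongs to $\mathcal U$.
\end{corollary}

\begin{proof}
Otherwise there are admissible pairs $(\nu_n,L^n)\notin\mathcal U$ with $\nu_n\to\nu$ and $L^n\le L$. By compactness we may assume that $L^n\to g\le L$.

We check that $\nu\ll\pi_g$. Under Condition \ref{cond} the drifts defining $\pi_L$ and $\pi_g$ differ by at most $2K$, so the two laws are equivalent by Girsanov's theorem. Lemma \ref{closed} now shows that $(\nu,g)\in\Ad$, and Proposition \ref{rigid} gives $g\ge L$. Thus $(\nu_n,L^n)\to(\nu,L)$, a contradiction.
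\end{proof}

Freedom can be arranged at almost no cost in entropy.

\begin{lemma}\label{dense}
Let $(\nu,L)\in\Ad$ with $H(\nu\mid\pi_L)<\infty$. There are free pairs $(\nu^\theta,L)$ such that, as $\theta\downarrow0$, we have $\nu^\theta\to\nu$ and $\limsup H(\nu^\theta\mid\pi_L)\le H(\nu\mid\pi_L)$.
\end{lemma}

\begin{proof}
Let $\hat\mu_0$ be the law of $(A,B)$, and put $Z=\Psi_L(A+B)$. Define $\hat\mu$ by $d\hat\mu/d\hat\mu_0=(d\nu/d\pi_L)(Z)$. Under $\hat\mu$ the law of $Z$ is $\nu$, and $H(\hat\mu\mid\hat\mu_0)=H(\nu\mid\pi_L)$. The entropy inequality and Condition \ref{cond} give $M:=\int[A]^2d\hat\mu<\infty$.

Let $\tau=\tau_L(Z)$ and $\theta'=\theta\wedge(T-\tau)$. Split $(A,B)$ into the piece $(B_{\tau+u}-B_\tau)_{u\le\theta'}$ and the remainder $\Xi$. The remainder consists of $A$, the path of $B$ up to time $\tau$, and the increments of $B$ after time $\tau+\theta'$. By the strong Markov property, under $\hat\mu_0$ and given $\Xi$ the piece is a Brownian motion on $[0,\theta']$.

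Now sample $(A,B)$ from $\hat\mu$, keep $\Xi$, and replace the piece by
\[
u\mapsto B'_u-[A]u^\gamma,
\]
where $B'$ is an independent Brownian motion. Call the reassembled path $B^\theta$, and let $\nu^\theta$ be the law of $Z^\theta=\Psi_L(A+B^\theta)$.

Since $Z^\theta=Z$ on $[0,\tau]$, the pair $(\tau,Z_\tau)$ is unchanged and $(\nu^\theta,L)\in\Ad$. Since $A_{\tau+u}-A_\tau\le[A]u^\gamma$, the inequality \eqref{free} holds. Almost surely $B^\theta\to B$ uniformly, so $\nu^\theta\to\nu$. Finally, monotonicity of entropy, the chain rule and the Cameron--Martin formula give
\[
H(\nu^\theta\mid\pi_L)\le H(\hat\mu\mid\hat\mu_0)+\frac M2\int_0^\theta(\gamma u^{\gamma-1})^2du .
\]
The last term tends to zero because $\gamma>1/2$.
\end{proof}

\subsection{A large deviation theorem}

We can now prove the main result.

\begin{theorem}\label{ldp}
Assume Condition \ref{cond}. The pairs $(\nu_N,L^N)$ defined by \eqref{ZN} satisfy the large deviation principle in $\M(\C)\times\Lo$, with the good rate function
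\[
J(\nu,L)=\begin{cases}H(\nu\mid\pi_L)&\text{if }(\nu,L)\text{ is admissible},\\+\infty&\text{otherwise}.\end{cases}
\]
\end{theorem}

\begin{proof}
\emph{Upper bound.} The map $\Theta(\mu,L)=((\Psi_L)_*\mu,L)$ is a homeomorphism of $\M(\C)\times\Lo$, and $H((\Psi_L)_*\mu\mid\pi_L)=H(\mu\mid\mu_0)$. By Lemma \ref{closed}, a pair in the closure $\overline\Ad$ with $H(\nu\mid\pi_L)<\infty$ belongs to $\Ad$. Hence
\[
\{J\le c\}=\overline\Ad\cap\Theta\big(\{H(\cdot\mid\mu_0)\le c\}\times\Lo\big),
\]
which is compact.

Let $\mu_N$ be the empirical measure of $W^1,\dots,W^N$. By \eqref{ZN} and Proposition \ref{cascade}, $(\nu_N,L^N)=\Theta(\mu_N,L^N)\in\Ad$. For a closed set $F$, let $F'$ be the projection of $\Theta^{-1}(F\cap\overline\Ad)$ to $\M(\C)$. It is closed because $\Lo$ is compact. The event $(\nu_N,L^N)\in F$ implies $\mu_N\in F'$, and $\inf_{F'}H(\cdot\mid\mu_0)=\inf_FJ$. The upper bound follows from Sanov's theorem.

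\smallskip
\emph{Lower bound for independent paths.} Fix $(\nu,L)$ with $J(\nu,L)<\infty$ and an open neighbourhood $\mathcal U$ of it. Suppose for the moment that $Z^1,\dots,Z^N$ have the law $\QQ=\pi_L^{\otimes N}$, with $L^N$ still their cascade loss. We show that
\begin{equation}\label{lowQ}
\liminf_N\frac1N\log\QQ\big((\nu_N,L^N)\in\mathcal U\big)\ge-H(\nu\mid\pi_L).
\end{equation}
By Lemma \ref{dense} we may assume that $(\nu,L)$ is free. Take $\mathcal V$ from Corollary \ref{onesided}, and define
\[
E_N=\{\nu_N(\tau_L\le t)\le L_t\text{ for all }t<T\}.
\]
On $E_N$ we have $L^N\le L$, by Proposition \ref{cascade}. Therefore
\begin{equation}\label{incl}
E_N\cap\{\nu_N\in\mathcal V\}\subset\{(\nu_N,L^N)\in\mathcal U\}.
\end{equation}

Suppose first that $L_0<1$. Then $\nu(Z_0>L_0)>0$ by \eqref{a}, so $c=\pi_L(\tau_L=T)$ is positive by Lemma \ref{cross}(2). For small $\varepsilon>0$ the measure
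\[
\tilde\nu=(1-\varepsilon)\nu+\varepsilon\,\pi_L(\,\cdot\mid\tau_L=T)
\]
lies in $\mathcal V$, and by convexity
\[
\tilde H:=H(\tilde\nu\mid\pi_L)\le H(\nu\mid\pi_L)+\varepsilon\log(1/c).
\]
We have $\tilde\nu(\tau_L\le t)=(1-\varepsilon)L_t$ for $t<T$. So under $\tilde\nu^{\otimes N}$ the process $\nu_N(\tau_L\le t)$ has the law of $F_N((1-\varepsilon)L_t)$, where $F_N$ is the empirical distribution function of $N$ independent uniform variables. The process $F_N(u)/u$, $0<u\le1$, is a reverse martingale of mean one. By Doob's inequality it exceeds $1/(1-\varepsilon)$ with probability at most $1-\varepsilon$. (This is one half of an identity of Daniels \cite{Da}.) Hence
\[
\tilde\nu^{\otimes N}(E_N)\ge\varepsilon\qquad\text{for every }N.
\]
If $L_0=1$, then $E_N$ is certain, and these conclusions hold with $\tilde\nu=\nu$ and $c=1$.

Let $f=d\tilde\nu/d\pi_L$, and let $E_N'$ be the event that $\nu_N\in\mathcal V$ and $N^{-1}\sum_i\log f(Z^i)\le\tilde H+\varepsilon$. By the law of large numbers $\tilde\nu^{\otimes N}(E_N')\to1$. For large $N$ we get
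\[
\QQ(E_N\cap E_N')\ge e^{-N(\tilde H+\varepsilon)}\,\tilde\nu^{\otimes N}(E_N\cap E_N')\ge\frac\varepsilon2\,e^{-N(\tilde H+\varepsilon)}.
\]
Using \eqref{incl} and letting $\varepsilon\downarrow0$, we obtain \eqref{lowQ}.

\smallskip
\emph{Lower bound for the particle system.} Return to \eqref{ZN}, with the filtration generated by the $B^i$ and enlarged by all the $A^i$. Put
\[
\delta^i_t=b(t,Z^i_t-L_t,L_t)-b(t,Z^i_t-L^N_t,L^N_t),\qquad|\delta^i_t|\le2K|L^N_t-L_t|\le2K.
\]
Let $\mathcal E$ be the stochastic exponential of $\sum_i\int\delta^i\,dB^i$ at time $T$. By Girsanov's theorem, $Z^1,\dots,Z^N$ have the law $\QQ$ under $\mathcal E\,d\PP$.

For $\eta>0$ let $O_\eta$ be the event that $(\nu_N,L^N)\in\mathcal U$ and $\|L^N-L\|<\eta$. On this event $\sum_i\int_0^T|\delta^i_t|^2dt\le4K^2N\eta$. Let $p,q>1$ be conjugate exponents. The variable $\mathcal E^q$ is the stochastic exponential of $q\sum_i\int\delta^i\,dB^i$, multiplied by $\exp\big(\frac{q^2-q}2\sum_i\int|\delta^i|^2dt\big)$. H\"older's inequality therefore gives
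\[
\QQ(O_\eta)\le\PP(O_\eta)^{1/p}\,\EE[\mathcal E^q\one_{O_\eta}]^{1/q}\le\PP(O_\eta)^{1/p}e^{2(q-1)K^2N\eta}.
\]
Applying \eqref{lowQ} to the smaller neighbourhood, we find
\[
\liminf_N\frac1N\log\PP\big((\nu_N,L^N)\in\mathcal U\big)\ge-p\big(J(\nu,L)+2(q-1)K^2\eta\big).
\]
Let $\eta\downarrow0$ and then $p\downarrow1$.
\end{proof}

\section{Applications}\label{apps}

The contraction principle can now be applied to the pair $(\nu_N,L^N)$. It gives, for instance, a large deviation principle for the empirical measure of the reserves $X^i=Z^i-L^N$, viewed as elements of $L^1(0,T)$. We concentrate on the loss.

\subsection{The cost of a loss process}

For $P\in\M([0,1])$, let $\hat\Phi$ be the greatest convex minorant of $u\mapsto P([0,u))$ on $[0,1]$, and let $\rho$ be its right derivative on $[0,1)$. Define
\[
\Gamma(P)=-\int_0^1\log\rho(u)\,du\in[0,\infty].
\]
The next lemma is a form of the calculation behind Grenander's estimator \cite{Gr}.

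\begin{lemma}\label{iso}
$\Gamma(P)$ is the minimum of $H(Q\mid P)$ over all $Q\in\M([0,1])$ such that $Q([0,u])\ge u$ for every $u\in[0,1]$. In particular $\Gamma(P)=0$ if and only if $P$ itself satisfies this constraint.
\end{lemma}

\begin{proof}
The function $u\mapsto P([0,u))$ is lower semicontinuous. So $\hat\Phi$ is continuous, agrees with it at $0$ and $1$, and is affine near each point where the two differ. For $c>0$ the set $\{\rho<c\}$ is an interval $[0,u_c)$. Either $u_c\in\{0,1\}$ or $\hat\Phi$ is not affine near $u_c$. In both cases
\[
P([0,u_c))=\hat\Phi(u_c)=\int_0^{u_c}\rho(u)\,du .
\]
It follows that $P|_{[0,1)}$ and $\rho(u)\,du$ have the same image under $\rho$. In particular $P(\rho=0)=0$. If $\rho$ vanishes on an interval of positive length, then no $Q\ll P$ satisfies the constraint, and both sides are infinite.

Otherwise put $Q^*=\rho^{-1}P|_{[0,1)}$. This measure has the same image under $\rho$ as Lebesgue measure. So it is a probability measure, $Q^*([0,u_c))=u_c$, and $H(Q^*\mid P)=\Gamma(P)$. For $u\in(0,1)$ and $c=\rho(u)$ we have $\rho=c$ on $[u_c,u]$, whence
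\[
Q^*([0,u])\ge u_c+\frac{P([0,u))-\hat\Phi(u_c)}c\ge u_c+\frac{\hat\Phi(u)-\hat\Phi(u_c)}c=u .
\]
Any $Q$ which satisfies the constraint is stochastically dominated by the uniform law and does not charge $1$. Since $-\log\rho$ is non-increasing and $\int_{[0,1)}\rho^{-1}dP=1$, the entropy inequality gives $H(Q\mid P)\ge-\int\log\rho\,dQ\ge\Gamma(P)$.
\end{proof}

For $L\in\Lo$, let $\lambda_L\in\M([0,T])$ have distribution function $L$ on $[0,T)$, with the remaining mass at $T$. Let $p_L$ be the law of $\tau_L$ under $\pi_L$. If $\Delta L_t>0$ and $p_L(\{t\})>0$, let $P_{L,t}$ be the law of $(Z_t-L_{t-})/\Delta L_t$ under $\pi_L(\,\cdot\mid\tau_L=t)$.

\begin{theorem}\label{explicit}
Under Condition \ref{cond}, $L^N$ satisfies the large deviation principle in $\Lo$ with the good rate function
\begin{equation}\label{I}
I(L)=H(\lambda_L\mid p_L)+\sum_{t<T:\ \Delta L_t>0}\Delta L_t\,\Gamma(P_{L,t}).
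\end{equation}
Here $I(L)=\infty$ if the first term is infinite, and otherwise every $P_{L,t}$ is defined.
\end{theorem}

\begin{proof}
By contraction the rate function is $\inf_\nu J(\nu,L)$. Condition \eqref{a} says that $\tau_L$ has law $\lambda_L$ under $\nu$. Let $Q_t$ be the law of $(Z_t-L_{t-})/\Delta L_t$ under $\nu(\,\cdot\mid\tau_L=t)$. By Lemma \ref{jumps}, condition \eqref{b} says that every $Q_t$ satisfies the constraint of Lemma \ref{iso}. The chain rule and monotonicity give
\[
H(\nu\mid\pi_L)\ge H(\lambda_L\mid p_L)+\sum_t\Delta L_t\,H(Q_t\mid P_{L,t}),
\]
and the right side is at least \eqref{I}. If \eqref{I} is finite, equality is attained by the measure whose density with respect to $\pi_L$ is $(d\lambda_L/dp_L)(\tau_L)$, multiplied on each jump event $\{\tau_L=t\}$ by the optimal density from Lemma \ref{iso}.
\end{proof}

The first term of \eqref{I} vanishes exactly when $L$ solves \eqref{mv}. For such $L$ the sum vanishes exactly when every jump satisfies \eqref{c}. A solution with a jump that violates \eqref{c} is therefore exponentially unlikely, and the sum is its exact cost. Since $I$ is good, $L^N$ lies outside any neighbourhood of $\{I=0\}$ with exponentially small probability.

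\begin{remark}
Let $b=0$ and $A\equiv X_0$. Then $\pi_L=\mu_0$ for every $L$, and each admissible pair $(\mu_0,L)$ is free by the strong Markov property. Applying Proposition \ref{rigid} in both directions shows that $I$ has only one zero, so the concentration is around a single path.

Suppose further that $X_0=x_0\ge1$. Let $L=\one_{[r,T)}$ with $0<r<T$, so that a period of calm ends in total collapse. The function $k_r$ of \eqref{killed} is increasing on $[0,1]$, and so the distribution function of $P_{L,r}$ is already convex. Formula \eqref{I} becomes
\[
I(\one_{[r,T)})=-\int_0^1\log k_r(x)\,dx .
\]
The first term of \eqref{I} alone is $-\log\int_0^1k_r(x)\,dx$, which is strictly smaller.
\end{remark}

\subsection{Macroscopic cascades}

A jump of $L$ might be approximated in $\Lo$ by many small cascades. The event that one cascade is large has empty interior, so Theorem \ref{explicit} gives no lower bound for its probability. The joint statement in Theorem \ref{ldp} does give one. For $a\in(0,1)$ and $t\in(0,T)$ put
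\[
R(a,t)=\inf\{I(L):\Delta L_r\ge a\text{ for some }r\le t\}.
\]

\begin{theorem}
Under Condition \ref{cond}, at every continuity point $(a,t)$ of $R$, and hence for almost every $(a,t)$,
\[
\lim_{N\to\infty}\frac1N\log\PP\Big(\max_{r\le t}\Delta L^N_r\ge a\Big)=-R(a,t).
\]
\end{theorem}

\begin{proof}
The function $R$ is monotone in each variable, so it is continuous almost everywhere as a map into $[0,\infty]$. The set in its definition is closed in $\Lo$, which gives the upper bound. For the lower bound it suffices to show that the lower limit is at least $-J(\nu,L)$ whenever $J(\nu,L)<\infty$ and $\Delta L_r>a$ for some $r<t$.

We first make the jump strictly self-sustaining. Let $\bar z$ be the mean of $Z_r$ under $\nu(\,\cdot\mid\tau_L=r)$, and for $\varepsilon\in(0,1)$ put
\[
d\nu^\varepsilon=\big(1+\varepsilon(\bar z-Z_r)\one_{\{\tau_L=r\}}\big)\,d\nu .
\]
This leaves the law of $\tau_L$ unchanged and does not decrease the left side of \eqref{c}. So $(\nu^\varepsilon,L)\in\Ad$, and $J(\nu^\varepsilon,L)\to J(\nu,L)$ as $\varepsilon\downarrow0$. For $x\in(L_{r-},L_r)$, the mass $\nu(\tau_L=r,Z_r<x)$ is at least $x-L_{r-}>0$ by \eqref{c}. Either it equals $\Delta L_r$, or the reweighting strictly increases it. In both cases
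\begin{equation}\label{strict}
\nu^\varepsilon(Z_{\tau_L}<x)>x\qquad\text{for }L_{r-}<x<L_r .
\end{equation}

We claim that every admissible pair close enough to $(\nu^\varepsilon,L)$ has a jump of size at least $a$ in $[0,t]$. Suppose instead that admissible pairs $(\nu_n,L^n)$ without such a jump converge to it. Choose an interval $[x',x'+a]\subset(L_{r-},L_r)$. For large $n$ we have $L^n_t>x'+a$. Since $L^n$ cannot jump over the interval, it takes a value $x_n=L^n_{r_n}$ in it. By \eqref{pos} and \eqref{a},
\[
\nu_n(Z_{\tau_{L^n}}<x_n)\le\nu_n(\tau_{L^n}\le r_n)=x_n .
\]
Along a subsequence $x_n\to x\in[x',x'+a]$. Lemma \ref{closed} then gives $\nu^\varepsilon(Z_{\tau_L}<x)\le x$, contrary to \eqref{strict}. This proves the claim.

Since $(\nu_N,L^N)$ is always admissible, Theorem \ref{ldp} bounds the lower limit below by $-J(\nu^\varepsilon,L)$. Now let $\varepsilon\downarrow0$.
\end{proof}

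Some neighbouring problems are left open by our method. When individuals have different volatilities, or when the rough part of the noise is not Brownian, the function $G$ in Lemma \ref{maxp} no longer solves a closed equation. In the neuronal network of \cite{DIRT} individuals are reset after each spike, and the modification in Lemma \ref{dense} would disturb their later spikes. We do not know whether the analogue of Theorem \ref{ldp} holds in these cases, or conditionally on a Brownian common noise.

\begin{thebibliography}{99}

\bibitem{BFH} T. Blore, D. G. M. Flynn and B. Hambly, Particle systems and the supercooled Stefan problem: long time behaviour and fluctuations, arXiv:2611.17200.

\bibitem{BH} T. Blore and B. Hambly, A transform approach to the supercooled Stefan problem, arXiv:2609.24297.

\bibitem{BDF} A. Budhiraja, P. Dupuis and M. Fischer, Large deviation properties of weakly interacting processes via weak convergence methods, \emph{Ann. Probab.} 40 (2012).

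\bibitem{CL} T. Cass and T. Lyons, Evolving communities with individual preferences, \emph{Proc. London Math. Soc.} 110 (2015).

\bibitem{Ch} P. Cheridito, Mixed fractional Brownian motion, \emph{Bernoulli} 7 (2001).

\bibitem{CDFM} M. Coghi, J.-D. Deuschel, P. K. Friz and M. Maurelli, Pathwise McKean--Vlasov theory with additive noise, \emph{Ann. Appl. Probab.} 30 (2020).

\bibitem{CRS} C. Cuchiero, S. Rigger and S. Svaluto-Ferro, Propagation of minimality in the supercooled Stefan problem, \emph{Ann. Appl. Probab.} 33 (2023).

\bibitem{Da} H. E. Daniels, The statistical theory of the strength of bundles of threads. I, \emph{Proc. Roy. Soc. London A} 183 (1945).

\bibitem{DG} D. A. Dawson and J. G\"artner, Large deviations from the McKean--Vlasov limit for weakly interacting diffusions, \emph{Stochastics} 20 (1987).

\bibitem{DIRT} F. Delarue, J. Inglis, S. Rubenthaler and E. Tanr\'e, Particle systems with a singular mean-field self-excitation. Application to neuronal networks, \emph{Stochastic Process. Appl.} 125 (2015).

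\bibitem{DNS} F. Delarue, S. Nadtochiy and M. Shkolnikov, Global solutions to the supercooled Stefan problem with blow-ups: regularity and uniqueness, \emph{Probab. Math. Phys.} 3 (2022).

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{Fi} M. Fischer, On the form of the large deviation rate function for the empirical measures of weakly interacting systems, \emph{Bernoulli} 20 (2014).

\bibitem{Gr} U. Grenander, On the theory of mortality measurement. II, \emph{Skand. Aktuarietidskr.} 39 (1956).

\bibitem{HLS} B. Hambly, S. Ledger and A. S{\o}jmark, A McKean--Vlasov equation with positive feedback and blow-ups, \emph{Ann. Appl. Probab.} 29 (2019).

\bibitem{KK} I. C. Kim and Y.-H. Kim, The Stefan problem and free targets of optimal Brownian martingale transport, \emph{Ann. Appl. Probab.} 34 (2024).

\bibitem{LS} S. Ledger and A. S{\o}jmark, At the mercy of the common noise: blow-ups in a conditional McKean--Vlasov problem, \emph{Electron. J. Probab.} 26 (2021).

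\bibitem{Lo} R. M. Loynes, Stopping times on Brownian motion: some properties of Root's construction, \emph{Z. Wahrsch. Verw. Gebiete} 16 (1970).

\bibitem{Mu} S. Mu\~noz, Free boundary regularity and well-posedness of physical solutions to the supercooled Stefan problem, arXiv:2506.18741.

\bibitem{NS} S. Nadtochiy and M. Shkolnikov, Particle systems with singular interaction through hitting times: application in systemic risk modeling, \emph{Ann. Appl. Probab.} 29 (2019).

\bibitem{SS} K. Spiliopoulos and R. B. Sowers, Default clustering in large pools: large deviations, \emph{SIAM J. Financial Math.} 6 (2015).

\bibitem{Ta} H. Tanaka, Limit theorems for certain diffusion processes with interaction, in \emph{Stochastic Analysis (Katata/Kyoto, 1982)}, North-Holland, 1984.

\end{thebibliography}

\end{document}
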